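\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ic}{\mathcal{I}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{reduction}{Reduction to Lemma~\ref{le:key}}

\begin{document}

\title[Milnor $K$-theory over the Absolute Galois Group]
{Milnor $K$-theory in Characteristic $p$ as a Module over the Absolute Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $p$, let $L$ be its separable closure or its maximal $p$-extension, and let $G=\Gal(L/F)$. We determine the Milnor $K$-groups modulo $p$, $k_mL$, as $G$-modules in terms of $k_1L$: the $m$th tensor power of $k_1L$ is the direct sum of $k_mL$ and an injective module. The same holds modulo $p^s$. More generally, the algebra $k_*L$ is Koszul and all its higher Tor groups are injective $G$-modules. If $F$ is a function field of dimension greater than $m$ over a perfect field, then $k_mL$ is indecomposable, and every $G$-homomorphism $k_lL\to k_mL$ is multiplication by an element of $k_{m-l}F$. In dimension at least two over an algebraically closed field, the $G$-module $k_1L$ determines $F$.
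\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

The study of power classes as Galois modules goes back to Borevi\v{c} and Faddeev, who treated cyclic extensions of local fields \cite{Bo}. It was carried over to the higher Milnor $K$-groups of general fields in \cite{LMS}. In characteristic $p$ the cyclic case is well understood. Bhandari, Lemire, Min\'a\v{c}, and Swallow proved that for a cyclic extension $E/F$ of degree $p^n$ the module $k_mE=K_mE/pK_mE$ is a permutation module, and they computed its multiplicities from norm groups \cite{BLMS}. Min\'a\v{c}, Schultz, and Swallow extended this to $K_mE/p^sK_mE$ \cite{MSS}.

The modules that enter Galois cohomology, however, are modules over the whole absolute Galois group. For a prime $\ell$ different from the characteristic, the norm residue theorem recovers Milnor $K$-theory modulo $\ell$ from the tensor powers of the single module $\mu_\ell$. For $\ell=p$ the role of $\mu_\ell^{\otimes m}$ passes to the group $k_m$ of the separable closure, whose first cohomology is the Kato--Milne group $H^{m+1}_p(F)$ \cite{Kat}. These modules are generally infinite and are not tensor powers of one another. The group itself says little at $p$, since its maximal pro-$p$ quotient is free. It is natural to ask how these modules are related as $m$ varies, how they decompose, and how much they know about $F$.

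We answer these questions here, the first for every field and the other two for function fields. Up to an injective summand, $k_m$ is the $m$th tensor power of $k_1$. For function fields this is the whole decomposition, the homomorphisms between the modules are the Milnor $k$-groups of $F$, and the module $k_1$ remembers the field. Over a pro-$p$ group the injective modules are the direct sums of copies of the module of continuous $\Fp$-valued functions, so they take the place of the free summands in \cite{BLMS}.

All fields below have characteristic $p$. We write $\Omega^m_F$ for the absolute differential $m$-forms of $F$ and $\dlog a=da/a$. The Artin--Schreier operator $\wp\colon\Omega^m_F\to\Omega^m_F/d\Omega^{m-1}_F$ sends $c\dlog a_1\cdots\dlog a_m$ to $(c^p-c)\dlog a_1\cdots\dlog a_m$. Its cokernel is $H^{m+1}_p(F)$, and $[\omega]$ denotes the class of a form $\omega$ in this group. We rely on two classical results.

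\begin{theorem}\label{th:bgk}
Let $F$ be a field.
\begin{enumerate}
\item \textup{(Bloch--Gabber--Kato \cite[Theorem~2.1]{BK})} The map $\{a_1,\dots,a_m\}\mapsto\dlog a_1\cdots\dlog a_m$ identifies $k_mF$ with the kernel of $\wp$.
\item \textup{(Izhboldin \cite{I})} The group $K_mF$ has no $p$-torsion.
\end{enumerate}
\end{theorem}

We regard $k_mF$ as a subgroup of $\Omega^m_F$. Fix a Galois extension $L/F$ with $\wp(L)=L$, for instance the separable closure or the maximal $p$-extension, and put $G=\Gal(L/F)$. A \emph{$G$-module} is a discrete $\Fp G$-module, and tensor products are taken over $\Fp$ with the diagonal action. Let $R_m$ be the kernel of the multiplication map $(k_1L)^{\otimes m}\to k_mL$.

We call $F$ \emph{nondegenerate in degree $m$} if $\Omega^m_F\ne0$ and for every nonzero $\omega\in\Omega^m_F$ there is $c\in F$ with $[c\omega]\neq0$. By Lemma~\ref{le:ff}, a function field of dimension $d$ over a perfect field is nondegenerate in all degrees $m<d$. It is also nondegenerate in degree $d$ if the ground field is finite. Our main result is the following.

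\begin{theorem}\label{th:main}
Let $F$ be any field and let $m\ge1$.
\begin{enumerate}
\item The $G$-module $R_m$ is injective, so that
\[
(k_1L)^{\otimes m}\simeq k_mL\oplus R_m .
\]
More generally, the kernel of $(L^\times)^{\otimes_{\Z} m}/p^s\to K_mL/p^s$ is an injective discrete $(\Z/p^s\Z)G$-module for every $s\ge1$.
\item If $F$ is nondegenerate in degree $m$, then multiplication gives isomorphisms
\[
k_{m-l}F\simeq\Hom_G(k_lL,k_mL),\qquad l\ge0,
\]
where $k_jF=0$ for $j<0$. In particular $k_mL$ is indecomposable and not injective, and $R_m$ is the largest injective submodule of $(k_1L)^{\otimes m}$.
\end{enumerate}
\end{theorem}

Thus in the nondegenerate case the Steinberg relations can be read off from the module $k_1L$ alone. For arbitrary $F$ we obtain a norm residue theorem at $p$ with twisted coefficients.

\begin{cor*}
Let $M$ be a finite $G$-module and $m\ge1$. Then
\[
H^1(G,M\otimes(k_1L)^{\otimes m})\simeq H^1(G,M\otimes k_mL),
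\]
and in particular $H^{m+1}_p(F)\simeq H^1(G,(L^\times/L^{\times p})^{\otimes m})$. Every element of $(M\otimes k_mL)^G$ is the image of the $m$th cup power of an element of $(N\otimes k_1L)^G$ under a homomorphism $N^{\otimes m}\to M$, for some finite $G$-module $N$.
\end{cor*}

The injectivity of the relations persists for all the higher syzygies. Recall that a graded algebra $B$ with $B_0=\Fp$ is \emph{Koszul} if $\Tor_n^B(\Fp,\Fp)$ is concentrated in degree $n$ for every $n$.

\begin{theorem}\label{th:koszul}
The algebra $k_*L$ is Koszul, and $\Tor_n^{k_*L}(\Fp,\Fp)$ is an injective $G$-module for every $n\ge2$.
\end{theorem}

Positselski conjectures that Milnor $K$-theory modulo $\ell$ is Koszul for every field containing a primitive $\ell$th root of unity \cite{PV,P2}. Known cases include local and global fields \cite{P2} and fields with finitely many $\ell$th-power classes \cite{Ps}. Theorem~\ref{th:koszul} is an equivariant statement of this kind at the characteristic. We do not prove that $k_*F$ itself is Koszul when $F$ has Artin--Schreier extensions.

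The last two theorems show how much information the modules carry and where it lies. The first applies in particular to maximal $p$-extensions, for which $G$ is a free pro-$p$ group.

\begin{theorem}\label{th:field}
Let $F$ and $F'$ be function fields of dimension at least two over algebraically closed fields, and let $L/F$ and $L'/F'$ be as above, with groups $G$ and $G'$. Let $\gamma\colon G\to G'$ be an isomorphism of profinite groups, and let $f\colon k_1L\to k_1L'$ be an isomorphism with $f(\sigma x)=\gamma(\sigma)f(x)$. Then there are a unique $\lambda\in\Fp^\times$ and a unique field isomorphism $\varphi\colon L\to L'$ such that $f=\lambda\varphi_*$. Moreover $\varphi(F)=F'$ and $\gamma(\sigma)=\varphi\sigma\varphi^{-1}$.
\end{theorem}

\begin{theorem}\label{th:frattini}
Let $F$ be any field and $F_1$ its maximal elementary abelian $p$-extension. For $m\ge1$ the module $k_mL$ is injective over $\Gal(L/F_1)$.
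\end{theorem}

For $m=1$ this says that no finite separable extension of $F_1$ has $p$-torsion in its Brauer group. It may be compared with the conjecture of Bogomolov and Positselski for primes different from the characteristic \cite{P1}.

Several of the ideas we use have precedents. The decomposition of the de Rham complex along a $p$-basis is Cartier's. Proving Koszulity by resolving Milnor $K$-theory over an exterior algebra is Positselski's idea \cite{P1}. We use the exterior algebra on a $p$-basis in place of that on all of $k_1$. Tensor powers of the multiplicative group were used by Kahn away from the characteristic \cite{Kah}. The formula for $H_p^{m+1}(F)$ in the Corollary is closest to Hiranouchi's description of this group as a Mackey product \cite{H}. Rigidity theorems for \emph{algebraic} homomorphisms of wound unipotent groups are due to Rosengarten \cite{R}, whereas Theorem~\ref{th:main} concerns abstract ones. Dittmann has used the pairing of Artin--Schreier characters with $k_1F$ to characterize local fields \cite{D}. Finally, the proof of Theorem~\ref{th:field} ends with an appeal to the reconstruction theorem of \cite{O}.

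Section~\ref{se:modules} collects the facts we need about $G$-modules and graded algebras. In section~\ref{se:milnor} we describe $k_*L$ by means of a $p$-basis and reduce Theorem~\ref{th:koszul}, Theorem~\ref{th:main}(1), and the Corollary to a statement about a single element of $F$, Lemma~\ref{le:key}. That lemma is proved in section~\ref{se:key}. Section~\ref{se:hom} proves Theorem~\ref{th:main}(2), and section~\ref{se:last} proves Theorems~\ref{th:field} and~\ref{th:frattini}.

\section{$\Fp G$-modules}\label{se:modules}

From now on $U$ denotes an open subgroup of $G$ and $E$ its fixed field.

\begin{lemma}[Injectivity Lemma]\label{le:inj}
\
\begin{enumerate}
\item A $G$-module $X$ is injective if and only if $H^1(U,X)=0$ for all $U$.
\item The additive group of $L$ is injective.
\item Direct sums, extensions, and quotients of injective modules are injective. If $X$ is injective, then so is $X\otimes Y$ for every $Y$.
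\end{enumerate}
\end{lemma}

\begin{proof}
Every $G$-module is a union of finite ones. By Zorn's lemma, $X$ is therefore injective if and only if $\Ext^1_G(M,X)=H^1(G,M^*\otimes X)$ vanishes for all finite $M$. Taking $M=\Fp[G/U]$ gives one implication in (1). For the other, let $S$ be a Sylow pro-$p$ subgroup of $G$. Then $H^1(S,X)=\varinjlim_{U\supseteq S}H^1(U,X)=0$. Since $M^*$ has a filtration with trivial quotients over $S$, also $H^1(S,M^*\otimes X)=0$. Restriction to $S$ is injective, so (1) follows.

Part (2) is the additive Hilbert 90. The assertions in (3) on sums, extensions, and tensor products follow from the two criteria just proved, because cohomology commutes with direct limits. For any $Y$, the Artin--Schreier sequence gives an injective resolution $0\to Y\to L\otimes Y\to L\otimes Y\to0$, and by (1) it is also an injective resolution over $U$. Hence $H^2(U,Y)=0$, so $H^1(U,-)$ is right exact. This gives the assertion on quotients.
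\end{proof}

Let $B$ be a graded algebra with $B_0=\Fp$. We write $T_n(B)$ for the part of $\Tor_n^B(\Fp,\Fp)$ of degree $n$. By the bar construction, it is the subspace of $B_1^{\otimes n}$ killed by each of the $n-1$ maps that multiply two adjacent factors.

\begin{prop}\label{pr:koszul}
Let $G$ act on the graded algebra $B$, and let $\Lambda\subseteq B^G$ be a Koszul graded subalgebra. Suppose that $B/\Lambda\simeq Q\otimes D$ as a graded $\Lambda$-bimodule with $G$-action, where $Q$ is an injective $G$-module and $D$ is a graded $\Lambda$-bimodule with trivial action. Suppose also that $\Tor_i^\Lambda(\Fp,D)$ is concentrated in degree $i+1$ for all $i$.

Then $B$ is Koszul, and $T_n(B)/T_n(\Lambda)$ is injective for all $n$.
\end{prop}

\begin{proof}
Filter the reduced bar complex $\bigoplus_iB_+^{\otimes i}$, taking the $r$th step to be spanned by the tensors with all but at most $r$ factors in $\Lambda_+$. This filtration is $G$-stable and is finite in each degree. Its $r$th quotient is $Q^{\otimes r}\otimes C_r$. Here $C_r$ is the iterated bar complex computing
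\[
\Fp\otimes^{\mathbf L}_\Lambda D\otimes^{\mathbf L}_\Lambda\cdots\otimes^{\mathbf L}_\Lambda D\otimes^{\mathbf L}_\Lambda\Fp ,
\]
with $r$ factors $D$ and with the homological degree raised by $r$.

Put $X_0=\Fp$ and $X_{r+1}=X_r\otimes^{\mathbf L}_\Lambda D$. We claim that $H_j(X_r)$ is concentrated in degree $j+r$. If this holds for $r$, then $\Lambda_+$ acts trivially on $H_j(X_r)$, so $\Tor_i^\Lambda(H_j(X_r),D)$ is concentrated in degree $i+j+r+1$. These groups form a spectral sequence converging to $H_{i+j}(X_{r+1})$, and the claim follows by induction. Since $\Lambda$ is Koszul, the same argument applied to $X_r\otimes_\Lambda^{\mathbf L}\Fp$ shows that $H_n(C_r)$ is concentrated in degree $n$.

Hence $B$ is Koszul, and $T_n(B)$ has a finite filtration with quotients $Q^{\otimes r}\otimes H_n(C_r)$. The bottom step, $r=0$, is $T_n(\Lambda)$. The other quotients are injective by Lemma~\ref{le:inj}.
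\end{proof}

Let $*$ denote the shuffle product, without signs, on $\bigoplus_nB_1^{\otimes n}$. It is commutative and associative.

\begin{lemma}[Shuffle Lemma]\label{le:shuffle}
\
\begin{enumerate}
\item If $xy+yx=0$ for all $x,y\in B_1$, then $T_i(B)*T_j(B)\subseteq T_{i+j}(B)$.
\item If $\Lambda$ is the exterior algebra on $V$ and $n\ge2$, then $T_n(\Lambda)$ is spanned by the elements $v^{\otimes j}*z$ with $v\in V$, $j\ge2$, and $z\in T_{n-j}(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiply two adjacent positions in a shuffle product. The shuffles in which both positions come from the same factor contribute zero. The others cancel in pairs, under the exchange of the two positions.

(2) The space $T_n(\Lambda)$ consists of the symmetric tensors, also when $p=2$. It is spanned by the products $e_1^{\otimes n_1}*\dots*e_k^{\otimes n_k}$, where the $e_i$ are distinct members of a basis of $V$. Either some $n_i\ge2$, or the product has the factor
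\[
e_1*e_2=(e_1+e_2)^{\otimes2}-e_1^{\otimes2}-e_2^{\otimes2}. \qedhere
\]
\end{proof}

\section{Milnor $k$-groups}\label{se:milnor}

Choose a $p$-basis $(b_i)_{i\in\Ic}$ of $F$, possibly infinite. It is also a $p$-basis of $L$ and of every intermediate field. Put $\theta_i=\dlog b_i$, let $V$ be the $\Fp$-span of the $\theta_i$, and let $\Lambda\subseteq k_*F$ be the subalgebra generated by $V$. Then $\Lambda$ is the exterior algebra on $V$, and $\Omega_L=L\otimes\Lambda$.

Let $\alpha$ run over the finitely supported families $(\alpha_i)_{i\in\Ic}$ with $0\le\alpha_i<p$. Put $b^\alpha=\prod b_i^{\alpha_i}$ and $\theta_\alpha=\dlog b^\alpha$, so that the $\theta_\alpha$ are exactly the elements of $V$. We have $L=\bigoplus_\alpha L^pb^\alpha$ and $d(x^pb^\alpha\xi)=x^pb^\alpha\theta_\alpha\xi$ for $x\in L$ and $\xi\in\Lambda$. For $\alpha\ne0$ the annihilator of $\theta_\alpha$ in $\Lambda$ is $\theta_\alpha\Lambda$. Therefore
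\begin{equation}\label{eq:cartier}
d\Omega_L=\bigoplus_{\alpha\neq0}L^pb^\alpha\otimes\theta_\alpha\Lambda,
\qquad
\ker d=(L^p\otimes\Lambda)\oplus d\Omega_L .
\end{equation}
The same formulas hold over $E$. Define $P\colon\Omega_L\to\Omega_L$ by $P(x\xi)=(x^p-x)\xi$. This map lifts $\wp$. It is $G$-equivariant, $\Lambda$-linear on both sides, and surjective with kernel $\Lambda$.

For $c\in E$ let $\chi_c\in H^1(U,\Fp)$ be the character $\sigma\mapsto\sigma y-y$, where $y\in L$ and $y^p-y=c$. Every element of $H^1(U,\Fp)$ has this form, and $\chi_{c^p}=\chi_c$.

\begin{lemma}\label{le:forms}
\
\begin{enumerate}
\item As graded $\Lambda$-bimodules with $G$-action,
\[
k_*L/\Lambda\simeq L\otimes\bigoplus_{\alpha\neq0}\theta_\alpha\Lambda .
\]
\item We have $(k_mL)^U=k_mE$ and $H^1(U,k_mL)\simeq H^{m+1}_p(E)$. Under this isomorphism $\chi_c\cup x$ corresponds to $[cx]$, for $c\in E$ and $x\in k_mE$.
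\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{th:bgk}, $k_*L=P^{-1}(d\Omega_L)$. Hence $P$ identifies $k_*L/\Lambda$ with $d\Omega_L$. Since $x\mapsto x^pb^\alpha$ is an isomorphism of $G$-modules $L\to L^pb^\alpha$, part (1) follows from \eqref{eq:cartier}.

The modules $\Omega^m_L$ and $d\Omega^{m-1}_L$ are direct sums of copies of $L$, with $U$-invariants $\Omega^m_E$ and $d\Omega_E^{m-1}$. The first two assertions of (2) therefore follow from the cohomology sequence of
\[
0\to k_mL\to\Omega^m_L\xrightarrow{\ \wp\ }\Omega^m_L/d\Omega_L^{m-1}\to0 .
\]
If $y^p-y=c$, then $\wp(yx)=cx$ and $\sigma(yx)-yx=\chi_c(\sigma)x$. This gives the last assertion.
\end{proof}

So $k_*L$ is an extension of an injective module by the trivial module $\Lambda$. The point is that the symmetric tensors on $V$, although fixed by $G$, lie in injective submodules. This is the content of our key lemma.

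\begin{lemma}\label{le:key}
Let $b\in F\setminus F^p$, and put
\[
N=\bigoplus_{i=1}^{p-1}L^pb^i,\qquad W=\{g\in L: g^p-g\in N\}.
\]
Then the $G$-module $W\otimes W$ is injective.
\end{lemma}

\begin{remark*}
The module $W$ itself is usually not injective. With $v=\dlog b$ we have $Nv\subseteq dL$, and so $v\in Wv\subseteq k_1L$. If $W$ were injective, then the Brauer class $\chi_c\cup v$ would vanish for every $c\in F$.
\end{remark*}

\begin{reduction}
Theorem~\ref{th:koszul}, Theorem~\ref{th:main}(1), and the Corollary follow from Lemma~\ref{le:key}.
\end{reduction}

\begin{proof}
The exterior algebra $\Lambda$ is Koszul. For $\alpha\ne0$, repeated multiplication by $\theta_\alpha$ gives a free resolution of $\theta_\alpha\Lambda$ whose $i$th term is generated in degree $i+1$. By Lemma~\ref{le:forms} and Proposition~\ref{pr:koszul}, the algebra $k_*L$ is Koszul and $T_n/T_n(\Lambda)$ is injective, where $T_n=T_n(k_*L)$.

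Let $n\ge2$, and consider an element $v^{\otimes j}*z$ as in Lemma~\ref{le:shuffle}(2), with $v\ne0$. Then $v=\dlog b$ for some $b=b^\alpha\in F\setminus F^p$. Let $W$ be the module attached to $b$. The product of two elements of $Wv$ vanishes in $\Omega^2_L$, hence in $k_2L$. Thus $(Wv)^{\otimes j}\subseteq T_j$, and $(Wv)^{\otimes j}*z$ is a submodule of $T_n$ containing $v^{\otimes j}*z$. It is a quotient of $W^{\otimes j}$ with $j\ge2$, so it is injective by Lemmas~\ref{le:key} and~\ref{le:inj}. The sum $X$ of all these submodules is injective and contains $T_n(\Lambda)$. Then $T_n/X$ is a quotient of $T_n/T_n(\Lambda)$ and is injective as well. Hence $T_n$ is injective, which proves Theorem~\ref{th:koszul}.

By the definition of Milnor $K$-theory, $R_m$ is the sum of the submodules $(k_1L)^{\otimes i}\otimes T_2\otimes(k_1L)^{\otimes(m-2-i)}$. So $R_m$ is injective.

Now let $Y$ be the corresponding kernel modulo $p^s$. The source and the target of the multiplication map are free over $\Z/p^s\Z$, the target by Theorem~\ref{th:bgk}(2). Hence $Y$ is free over $\Z/p^s\Z$, and its $p$-torsion submodule is isomorphic to $Y/pY=R_m$. Since $Y$ is injective over $\Z/p^s\Z$, for every finite $\Fp G$-module $M$ we have
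\[
\Ext^1_{(\Z/p^s\Z)G}(M,Y)=H^1(G,\Hom(M,Y))=H^1(G,M^*\otimes R_m)=0 .
\]
By d\'evissage the same Ext group vanishes for all finite $(\Z/p^s\Z)G$-modules $M$. So $Y$ is injective, which proves Theorem~\ref{th:main}(1).

The first part of the Corollary follows because $M\otimes R_m$ is injective. An element of $(M\otimes k_mL)^G$ is a homomorphism $M^*\to k_mL$. It lifts to $(k_1L)^{\otimes m}$, and the lift has image in $Z^{\otimes m}$ for some finite submodule $Z\subseteq k_1L$. We take $N=Z^*$, the element of $(N\otimes k_1L)^G$ given by the inclusion of $Z$, and the map $N^{\otimes m}\to M$ dual to the lift.
\end{proof}

\section{Proof of Lemma~\ref{le:key}}\label{se:key}

Since $L/F$ is separable, $b\notin L^p$. Hence $N\simeq L^{\oplus(p-1)}$ is injective. From the exact sequence
\[
0\to\Fp\to W\xrightarrow{\ \wp\ }N\to0
\]
we see that the quotient of $W\otimes W$ by $\Fp\cdot(1\otimes1)$ is an extension of $N\otimes W$ by $N$, and so is injective. Every element of $H^1(U,W\otimes W)$ therefore has the form $\chi_c\cup(1\otimes1)$ with $c\in E$. We must show that these classes vanish.

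Let $\delta\colon(L/N)^U\to H^1(U,W)$ be the connecting map of
\[
0\to W\to L\xrightarrow{\ \wp\ }L/N\to0 .
\]
For $g\in W^U$ and $y^p-y=c$ we have
\[
(yg)^p-yg=y^p(g^p-g)+cg\equiv cg\pmod N,
\]
because $N$ is a vector space over $L^p$. Hence
\begin{equation}\label{eq:delta}
\chi_c\cup g=\delta(cg)\qquad\text{for all }c\in E,\ g\in W^U .
\end{equation}

Take $g=b/(1+b)$. Since $b(1+b)^{p-1}\equiv b^p\pmod N$, we find that
\[
g=\frac{b(1+b)^{p-1}}{(1+b)^p}\equiv\frac{b^p}{(1+b)^p}=g^p\pmod N,
\]
so $g\in W^G$. Given $c\in E$, put $c'=c^p(1+b)^p/b$. Then $c'\in N\cap E$, and
\[
c'g=c^p(1+b)^{p-1}\equiv c^p\pmod N .
\]
By \eqref{eq:delta}, the following identities hold in $H^1(U,W)$:
\[
\chi_c\cup1=\chi_{c^p}\cup1=\chi_{c'}\cup g,\qquad\chi_{c'}\cup1=0 .
\]
Apply the $G$-map $w\mapsto w\otimes1$ to the first and the $G$-map $w\mapsto g\otimes w$ to the second. We obtain
\[
\chi_c\cup(1\otimes1)=\chi_{c'}\cup(g\otimes1)=0
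\]
in $H^1(U,W\otimes W)$. The lemma now follows from Lemma~\ref{le:inj}. \qed

\section{Proof of Theorem~\ref{th:main}(2)}\label{se:hom}

We first verify the hypothesis of the theorem for function fields. Let $F$ be finitely generated of transcendence degree $d$ over a perfect field $k$. Then any $p$-basis $b_1,\dots,b_d$ of $F$ is a separating transcendence basis over $k$. For $I=\{i_1<\dots<i_m\}$, put $\theta_I=\theta_{i_1}\cdots\theta_{i_m}$ and $\kappa_I=k(b_j:j\notin I)$. Let $\tau_I\colon F\to\kappa_I$ be the trace to $k(b_1,\dots,b_d)$, followed by the constant term of the expansion in $\kappa_I(\!(b_{i_1})\!)\cdots(\!(b_{i_m})\!)$.

The map $\tau_I$ is surjective, satisfies $\tau_I(c^p)=\tau_I(c)^p$, and kills $b_i\,\partial c/\partial b_i$ for $i\in I$. Applying it to the coefficient of $\theta_I$ therefore defines a homomorphism
\[
\rho_I\colon H^{m+1}_p(F)\to\kappa_I/\wp(\kappa_I).
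\]
If $\theta_I$ has a nonzero coefficient in $\omega$, then $c\mapsto\rho_I[c\omega]$ is surjective. Otherwise it is zero.

\begin{lemma}\label{le:ff}
The function field $F$ is nondegenerate in every degree $m<d$, and in degree $d$ if $\wp(k)\ne k$. If $k$ is algebraically closed, then $k_dL$ is injective. For $m>d$ we have $k_mL=0$.
\end{lemma}

\begin{proof}
If $m<d$, then $\kappa_I$ is a rational function field in at least one variable, so $\wp(\kappa_I)\ne\kappa_I$. If $m=d$, then $\kappa_I=k$. This proves the first assertion. The last holds because $\Omega^m_L=0$ for $m>d$.

Suppose that $k$ is algebraically closed, and let $c\in E$. The form
\[
x_0^p-x_0y^{p-1}+\sum_{\alpha\ne0}x_\alpha^pb^\alpha-cy^p
\]
has degree $p$ in $p^d+1$ variables. By the Tsen--Lang theorem it has a nontrivial zero over $E$, and $y\ne0$ by $p$-independence. By \eqref{eq:cartier}, $H^{d+1}_p(E)=0$. Now apply Lemmas~\ref{le:forms} and~\ref{le:inj}.
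\end{proof}

For the rest of this section $F$ is any field that is nondegenerate in degree $m$.

\begin{lemma}\label{le:linear}
Every $G$-homomorphism $f\colon k_lL\to k_mL$ extends uniquely to an $L$-linear map $f\colon\Omega^l_L\to\Omega^m_L$. If $\omega\in\Omega^l_F$ and $[\omega]=0$, then $[f(\omega)]=0$.
\end{lemma}

\begin{proof}
First, every $E$ is nondegenerate in degree $m$. Indeed, the trace $\Tr\otimes1\colon E\otimes\Lambda\to F\otimes\Lambda$ commutes with $d$ and $P$. Given a nonzero $\omega\in\Omega^m_E$, choose $e\in E$ with $\Tr(e\omega)\ne0$, and then $c\in F$ with $[c\Tr(e\omega)]\ne0$. Then $[ce\omega]\ne0$.

By Lemma~\ref{le:forms}(2), the map induced by $f$ on $H^1(U,-)$ is
\begin{equation}\label{eq:induced}
\Big[\sum c_ix_i\Big]\mapsto\Big[\sum c_if(x_i)\Big],\qquad c_i\in E,\ x_i\in k_lE .
\end{equation}
Suppose that $\sum c_ix_i=0$ in $\Omega^l_L$, with $c_i\in L$ and $x_i\in k_lL$. Choose $E$ over which all of these are defined. Then $[c\sum c_if(x_i)]=0$ for every $c\in E$, and hence $\sum c_if(x_i)=0$. Since $k_lL$ spans $\Omega^l_L$, the extension exists and is unique. The second assertion is \eqref{eq:induced} for $E=F$.
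\end{proof}

We now prove Theorem~\ref{th:main}(2). Since $\Omega^m_F\ne0$, the set $\Ic$ has at least $m$ elements. So for $0\le j\le m$,
\begin{equation}\label{eq:cancel}
\text{a form of degree $m-j$ annihilated by $\Lambda^j$ is zero.}
\end{equation}
In particular the map $k_{m-l}F\to\Hom_G(k_lL,k_mL)$ is injective. For $l=0$ it is bijective by Lemma~\ref{le:forms}. Let $l\ge1$, and let $f$ be a $G$-homomorphism, extended as in Lemma~\ref{le:linear}.

Take $a\in L\setminus L^p$ and $x\in k_{l-1}L$, and put $\zeta=f(da\cdot x)$. The forms $\zeta/a$ and $\zeta/(1+a)$ lie in $k_mL$, so both are closed. That is,
\[
a\,d\zeta=da\cdot\zeta=(1+a)\,d\zeta ,
\]
and therefore $da\cdot\zeta=0$. By linearity, $da\cdot f(da\cdot\omega)=0$ for all $\omega\in\Omega_L^{l-1}$. Taking $a=b_i$, $a=b_j$, and $a=b_i+b_j$ with $i\ne j$, we obtain
\begin{equation}\label{eq:polar}
\theta_if(\theta_i\omega)=0,\qquad\theta_if(\theta_j\omega)+\theta_jf(\theta_i\omega)=0 .
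\end{equation}

Order $\Ic$, and for a finite subset $I$ let $\theta_I$ be the ordered product of the $\theta_i$ with $i\in I$. Let $|I|=l$. By the first identity in \eqref{eq:polar}, $f(\theta_I)$ is divisible by $\theta_I$. If $l>m$, this gives $f=0$. If $l\le m$, write
\[
f(\theta_I)=\sum_Jc(I,J)\,\theta_I\theta_J ,
\]
where $J$ runs over the subsets of size $m-l$ disjoint from $I$. The coefficients lie in $F$, because $f(\theta_I)\in k_mF$.

Apply the second identity in \eqref{eq:polar} to $\omega=\theta_{I'}$ with $|I'|=l-1$. It gives $c(I'\cup\{i\},J)=c(I'\cup\{j\},J)$ whenever $I'$, $J$, and $\{i,j\}$ are disjoint. Any two $l$-element subsets of $\Ic\setminus J$ are joined by a sequence of such exchanges, so $c(I,J)=c(J)$ depends only on $J$. Only finitely many $c(J)$ are nonzero. Indeed, if $\Ic$ is infinite, we may choose $m-l+1$ disjoint sets $I$, and every $J$ is disjoint from one of them. Thus
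\[
f(\omega)=\omega\eta\quad\text{for all }\omega\in\Omega^l_L,\qquad\text{where }\eta=\sum_Jc(J)\theta_J\in\Omega_F^{m-l}.
\]

It remains to show that $\eta\in k_{m-l}F$. For $\beta\in\Omega_F^{l-1}$, Lemma~\ref{le:linear} gives $[d\beta\cdot\eta]=0$, and hence $[\beta\,d\eta]=0$. As $\beta$ may be replaced by $c\beta$, nondegeneracy gives $\beta\,d\eta=0$. By \eqref{eq:cancel}, $d\eta=0$. Since $P(\eta)+\eta\in F^p\otimes\Lambda$, the form $P(\eta)$ is closed too. By \eqref{eq:cartier} we can write $P(\eta)=\eta_0+\eta_1$, with $\eta_0\in F^p\otimes\Lambda$ and $\eta_1$ exact. For $\xi\in\Lambda^l$ we have $\xi\eta=f(\xi)\in k_mF$, so $\xi P(\eta)$ is exact and $\xi\eta_0=0$. By \eqref{eq:cancel}, $\eta_0=0$. Hence $P(\eta)$ is exact, and $\eta\in k_{m-l}F$.

For $l=m$ we find that the endomorphism ring of $k_mL$ is $\Fp$, so $k_mL$ is indecomposable. It is not injective, since $H^1(G,k_mL)\ne0$. An injective submodule of $(k_1L)^{\otimes m}$ has injective image in $k_mL$. This image is a proper direct summand and is therefore zero. So $R_m$ contains every injective submodule. \qed

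\section{Proofs of Theorems~\ref{th:field} and~\ref{th:frattini}}\label{se:last}

We use the following reconstruction theorem.

\begin{theorem}[\cite{O}]\label{th:rec}
Let $E$ and $E'$ be finitely generated of transcendence degree at least two over algebraically closed fields of characteristic $p$. Let $f\colon k_1E\to k_1E'$ be an isomorphism such that $f\otimes f$ carries the kernel of $k_1E\otimes k_1E\to k_2E$ onto the corresponding kernel for $E'$. Then $f$ is a nonzero scalar multiple of the map induced by a unique field isomorphism $E\to E'$.
\end{theorem}

\begin{lemma}\label{le:dep}
Let $F$ be as in Theorem~\ref{th:field}, and let $x,y\in k_1E$ be nonzero. Then $xy=0$ in $k_2E$ if and only if
\[
H^1(U,\Fp)\cup x=H^1(U,\Fp)\cup y\quad\text{in }H^1(U,k_1L).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:forms}, the two subgroups are the images of the lines $Ex$ and $Ey$ in $H^2_p(E)$. If $xy=0$, these lines coincide. If $xy\ne0$, then $E$ has a $p$-basis with $x=\theta_1$ and $y=\theta_2$. The map $\rho_{\{1\}}$ attached to this $p$-basis in section~\ref{se:hom} vanishes on the second subgroup but not on the first.
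\end{proof}

\begin{lemma}\label{le:unique}
Let $E$ be an imperfect field, let $\varphi,\psi\colon E\to L'$ be embeddings, and suppose that $\psi_*\colon k_1E\to k_1L'$ is injective. If $\varphi_*=\mu\psi_*$ with $\mu\in\Fp^\times$, then $\varphi=\psi$ and $\mu=1$.
\end{lemma}

\begin{proof}
Let $a\in E\setminus E^p$, and put $s=\varphi(a)$ and $t=\psi(a)$. Then $dt\ne0$, and
\[
\frac{ds}{s}=\mu\frac{dt}{t},\qquad\frac{ds}{1+s}=\mu\frac{dt}{1+t}.
\]
Comparing the two equations gives $(1+s)/s=(1+t)/t$. Hence $s=t$ and $\mu=1$. The elements of $E\setminus E^p$ generate $E$ additively, so $\varphi=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:field}]
For each $U$, let $E'$ be the fixed field of $\gamma(U)$. By Lemma~\ref{le:forms}, $f$ restricts to an isomorphism $k_1E\to k_1E'$. By Lemma~\ref{le:dep}, $xy=0$ if and only if $f(x)f(y)=0$. The kernel of $k_1E\otimes k_1E\to k_2E$ is spanned by the tensors $x\otimes y$ with $xy=0$, and likewise for $E'$. So Theorem~\ref{th:rec} applies, and on $k_1E$ we have $f=\lambda_E(\varphi_E)_*$ for a scalar $\lambda_E$ and a field isomorphism $\varphi_E\colon E\to E'$.

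By Lemma~\ref{le:unique}, the pairs $(\lambda_E,\varphi_E)$ are unique and are compatible with inclusions of the fields $E$. They define $\lambda$ and $\varphi$, and $\varphi(F)=F'$. For $\sigma\in G$, the embeddings $\varphi\sigma$ and $\gamma(\sigma)\varphi$ induce the same map on $k_1L$. By Lemma~\ref{le:unique} they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frattini}]
If $F$ is perfect, then $k_mL=0$. So we may assume that $F$ is imperfect, and hence infinite.

We claim that $k_mE$ spans $\Omega^m_E$ over $F$. Since $\Omega_E^m=\Omega^1_E\cdot\Lambda^{m-1}$, it suffices to show that the $F$-span of $k_1E$ contains $E\,db$ for each member $b$ of our $p$-basis. Let $n=[E:F]$, and write $E=F(x)$. By separability, also $E=F(x^p)$. Choose distinct $w_1,\dots,w_n\in F$, and put $y_i=b+w_i^p$. Then $y_i+x^p\ne0$, since $b\notin E^p$, and
\[
\dlog(y_i+x^p)=\frac{db}{y_i+x^p}.
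\]
The polynomials $\prod_{j\ne i}(y_j+X)$ form a basis for the polynomials over $F$ of degree less than $n$. Hence the elements $1/(y_i+x^p)$ form an $F$-basis of $E$. This proves the claim.

By Lemma~\ref{le:forms}, $H^1(U,k_mL)$ is therefore generated by the classes $\chi_c\cup z$ with $c\in F$ and $z\in k_mE$. Put $\Phi=\Gal(L/F_1)$. Each of these characters $\chi_c$ vanishes on $U\cap\Phi$. Thus for every open subgroup $\Phi'$ of $\Phi$,
\[
H^1(\Phi',k_mL)=\varinjlim_{U\supseteq\Phi'}H^1(U,k_mL)=0 .
\]
Lemma~\ref{le:inj}, applied to $L/F_1$, completes the proof.
\end{proof}

\end{document}
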